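# Feedback Capacities of Retrocorrectable Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider communication over a quantum channel when the receiver may send unlimited classical messages back to the sender. Bennett, Devetak, Shor and Smolin conjectured that the classical capacity with such feedback, $C_B$, can be smaller than the two-way assisted quantum capacity $Q_2$. They proposed their qubit retrocorrectable channel as a witness. We prove this conjecture: that channel has $C_B\le0.961$ and $Q_2\ge1$.

For every retrocorrectable channel, we determine the classical and the quantum feedback capacity to within 2.5 bits and 3.5 qubits, respectively. We also determine both to within a factor that tends to one as the input dimension grows. A two-phase scheme, which first generates entanglement and then consumes it, is asymptotically optimal. As a consequence, $C_B$ can be arbitrarily small while $Q_2$ is arbitrarily large.

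The converse carries over to quantum channels the balance between generated and consumed keys that Czap, Prabhakaran, Fragouli and Diggavi developed for secret communication over erasure channels.

## I. Introduction

Feedback does not increase the capacity of a classical memoryless channel, but it can increase that of a quantum channel. Suppose that a sender, Alice, transmits halves of entangled pairs, and that the receiver, Bob, reports what he observed about the noise. Alice may then be able to repair the pairs by acting on her own halves, and spend them later on sending a message. How much does this gain? In particular, if the channel lets them share one maximally entangled qubit pair (ebit) per use, can Alice always send one bit per use?

These questions were raised in [2] for the *retrocorrectable* channels. Such a channel has a control input of dimension $c$ and a data input of dimension $d$. With feedback it generates $\log d$ ebits per use, so teleportation gives $Q_2\ge\log d$. For $c$ slightly larger than $d$, the schemes of [2] send about $\frac23\log d$ bits, or $\frac12\log d$ qubits, per use. It was left open whether these rates can be improved. For $c=d=2$ it was conjectured that $C_B<Q_2$, but no nontrivial upper bound on $C_B$ was available.

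In this paper we prove the conjecture, and show that the fractions $\frac23$ and $\frac12$ are optimal.

Our starting point is a classical result. In [1], a secret message is sent over an erasure channel with feedback by first generating a key and then consuming it. The matching converse applies to arbitrary schemes. It identifies a nonnegative entropy that behaves as a stock of key, and shows that delivering the message draws on this stock. The message capacity is then smaller than the key capacity.

We apply this idea with entanglement as the key, even though our problem has no secrecy requirement. The main step is to find the price of a message bit. We show that whenever the channel output is useful to Bob, it also reveals a measurement outcome hidden inside the channel, and that revealing this outcome destroys entanglement. The resulting inequality holds for quantum memories of any size, which lets us apply it to adaptive schemes.

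## II. Related work

Retrocorrectable channels were introduced in [2], as part of a comparison of all the assisted capacities. The conjecture that we prove is note k in Section 5 of the arXiv version. Note e there suspects that the qubit channel also has $Q_B<Q_2$, where $Q_B$ is the quantum capacity with feedback. Leung, Lim and Shor [3] proved $Q_B<Q_2$ for the erasure channel. That channel cannot separate $C_B$ from $Q_2$, because the two are equal for it [5]. Smith and Smolin [4] introduced the closely related rocket channels, whose unassisted classical capacity is at most two bits.

Ding, Quek, Shor and Wilde [5] bounded $C_B$ by the maximum expected output entropy, tracking Bob's information together with his entropy. Their bound equals $\log d$ on our channels. Semidefinite bounds on $C_B$ appear in [6], and Wilde [7] uses entanglement-of-formation potentials for feedback-assisted communication. We are not aware of an evaluation of the bounds in [6], [7] on retrocorrectable channels.

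Our stock of key is the average entanglement of a pure-state ensemble [8], so it is a potential of this general kind, and we claim no novelty for using one. Our contribution is the pair of price inequalities in Lemmas 3 and 4, and their consequences. Their proofs use two known devices: operator concavity of the logarithm, as in quantum covering arguments [9], and the comparison of relative entropy with a weighted quadratic norm [10]. The achievability scheme is that of [2].

## III. Definitions and background

### A. Communication model

Logarithms are to base two. We write $S$ for von Neumann entropy, $D(\cdot\|\cdot)$ for relative entropy, and $\Phi_K$ for the maximally entangled state of Schmidt rank $K$. Entropies conditioned on classical variables are averages over those variables. Table I collects our notation.

**Definition 1** ([2]). For $c,d\ge2$, the channel $\mathcal R_{c,d}$ has a control input $C$ of dimension $c$ and a data input $D$ of dimension $d$. In each use it does the following.

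1. It draws a Haar-random orthonormal basis $\{b_j\}$ of $C$ and $c$ Haar-random unitaries $U_j$ on $D$, all independently. We call $W=(\{b_j\},\{U_j\})$ the *label*.
2. It measures $C$ in this basis, obtaining an outcome $J$, and applies $U_J$ to $D$.
3. It gives Bob the resulting system $Y$ and the label $W$. The outcome $J$ is discarded.

**Table I. Summary of notation**

| Symbol | Meaning |
|---|---|
| $a,\ g$ | $\log d$ and $\log c$ |
| $C,\ D,\ Y$ | Control input, data input, quantum output |
| $W,\ J$ | Label and hidden outcome |
| $A,\ B$ | Quantum memories of Alice and Bob |
| $T$ | Transcript of all labels and feedback |
| $R$ | Message index, or reference system of a quantum message |

### B. Reliability and capacities

**Definition 2.** An $(n,k,\epsilon)$ *feedback scheme* uses the channel $n$ times. Alice and Bob start with no shared entanglement. They have arbitrarily large finite-dimensional quantum memories and may perform arbitrary local operations. Before each use, Bob may send Alice unlimited classical information. Alice communicates only through the channel.

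- In a *classical* scheme, Alice knows a uniform $k$-bit message $R$, and Bob must output it with probability at least $1-\epsilon$.
- In a *quantum* scheme, Alice holds one half of $\Phi_{2^k}$, and the other half $R$ is inaccessible. The joint state of $R$ and Bob's output must have overlap at least $1-\epsilon$ with $\Phi_{2^k}$.

**Definition 3.** The capacities $C_B$ and $Q_B$ are the suprema of the rates $k/n$ achievable by classical and quantum schemes, respectively, as $n\to\infty$ and $\epsilon\to0$. The capacity $Q_2$ is defined like $Q_B$, with free classical communication in both directions.

## IV. Summary of results

### A. Arbitrary dimensions

Define
$$C^*=\frac{2a^2}{2a+g},\qquad Q^*=\frac{a^2}{a+g}.$$

**Theorem 1.** *For all $c,d\ge2$, the channel $\mathcal R_{c,d}$ satisfies $Q_2\ge a$ and*
$$C^*\le C_B\le C^*+2.5,\qquad Q^*\le Q_B\le Q^*+3.5. \tag{1}$$
*For every $\eta\in(0,1]$ such that $\mu=\log(\eta^2c/4)\ge0$, it also satisfies*
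$$C_B\le\frac{2a^2}{2a+\mu}+\eta\log e,\qquad Q_B\le\frac{a^2}{a+\mu}+\eta\log e. \tag{2}$$
*Moreover, $C_B/C^*\to1$ and $Q_B/Q^*\to1$ as $cd\to\infty$.*

Section V gives the direct part and Section VI the converse. Two choices of parameters are of particular interest.

**Corollary 1.** *If $d\to\infty$ and $\log c/\log d\to1$, then $C_B/\log d\to\frac23$ and $Q_B/\log d\to\frac12$.*

This covers the regime $c\approx d\log^3d$ considered in [2].

**Corollary 2.** *For every $\epsilon>0$ there is a channel with $C_B\le\epsilon$ and $Q_2\ge1/\epsilon$.*

To see this, take $g=a^3$ and let the integer $a$ grow. Then $C^*\to0$, while $Q_2\ge a$.

### B. The qubit channel

The constants in Theorem 1 are too large to say anything about $\mathcal R_{2,2}$, so we treat this channel separately.

**Theorem 2.** *The channel $\mathcal R_{2,2}$ satisfies $C_B\le0.961$ and $Q_B\le0.9$. In particular, $C_B<Q_2$ and $Q_B<Q_2$.*

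A noiseless classical bit channel has $C_B=1$ and $Q_2=0$. Hence $C_B$ and $Q_2$ are incomparable, as conjectured in [2].

## V. The two-phase scheme

We recall the scheme of [2] and compute its rates for general $c$ and $d$. It rests on one observation. If $C$ is half of $\Phi_c$, then whoever holds the other half and knows $W$ can learn $J$, by measuring in the complex conjugate basis $\{\bar b_j\}$.

### A. Example

Let $c=d=2$. In each of two channel uses, Alice keeps the partners of both inputs. She learns $J$ after Bob's feedback and repairs the data pair, which gives two ebits in total. In a third use, one ebit lets Bob learn $J$, and the other is spent on superdense coding. Thus three uses carry two bits.

### B. Detailed description

The scheme has $m$ message transmissions. Let $K=(cd)^m$ for a classical message and $K=c^m$ for a quantum message, and let $N=\lceil\log(K/\epsilon)/a\rceil$.

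*1) Key generation.* In each of $N$ uses, Alice inputs halves of $\Phi_c$ and $\Phi_d$, and Bob returns $W$. Alice learns $J$ and applies $\bar U_J$ to her half of the data pair. Since $\bar U_J\otimes U_J$ fixes $\Phi_d$, they end with $\Phi_{d^N}$.

Bob divides the $d^N$ basis states into blocks of size $K$ and a smaller remainder. He measures which part he has and announces it. If it is the remainder, an error is declared. Otherwise they share $\Phi_K$.

*2) Message transmission.* In each of $m$ uses, Alice inputs her half of a shared $\Phi_c$ as the control. Bob learns $J$ and undoes $U_J$, so the data system arrives without noise. It carries either $a$ message qubits or, by superdense coding with a shared $\Phi_d$, $2a$ message bits.

### C. Analysis

An error occurs with probability at most $K/d^N\le\epsilon$. As $m\to\infty$, the classical and quantum rates tend to
$$\frac{2a}{1+(a+g)/a}=C^*\qquad\text{and}\qquad\frac{a}{1+g/a}=Q^*.$$
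Key generation followed by teleportation gives $Q_2\ge a$. This proves the direct part of Theorem 1.

## VI. Converse

Let $\rho$ be a state of the inputs $CD$ and an arbitrary finite-dimensional system $Z$. Send $CD$ through the channel and define
$$x(\rho)=a-S(Y|ZW),\qquad y(\rho)=I(J;YZ|W). \tag{3}$$
Both quantities are nonnegative.

Now fix a feedback scheme. We may assume that Alice's operations are isometries, since she can keep whatever she would discard. We may refine Bob's operations into measurements with one Kraus operator per outcome. We may also assume that he announces all these outcomes and all labels, since either party can ignore the extra information.

The *history* consists of $T$, the hidden outcomes so far and, in a classical scheme, the message $R$. Put $Z=B$ in a classical scheme and $Z=RB$ in a quantum scheme. Given its label and hidden outcome, the channel acts by the single Kraus operator $\langle b_J|\otimes U_J$. Therefore, given the history, Alice's systems and $Z$ are always in a pure state.

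Let $x_i$ and $y_i$ be the averages of (3) over the history, evaluated on the state of $CDZ$ just before the $i$th use. Let $\bar x$ and $\bar y$ be their means over $i=1,\dots,n$. The lemmas used below are stated in Section VI-C.

*Proof of the converse part of Theorem 1.* Lemma 3 is affine in $x$ and $y$, so it holds for their averages:
$$\bar x+\bar y\ge\Big(1+\frac{\mu}{2a}\Big)(\bar x-\eta\log e).$$
Let $r$ be an achievable classical rate. Lemmas 1 and 2 give $\bar x\ge r-o(1)$ and $\bar x+\bar y\le a$. Hence
$$\Big(1+\frac{\mu}{2a}\Big)(r-\eta\log e)\le a,$$
which is the first bound in (2).

For an achievable quantum rate $r$, the same lemmas give $\bar x\ge2r-o(1)$ and $\bar x+\bar y\le a+r+o(1)$. Hence
$$r\Big(1+\frac\mu a\Big)\le a+\Big(1+\frac\mu{2a}\Big)\eta\log e,$$
which implies the second bound in (2). Using only $\bar y\ge0$, we also obtain $C_B\le a$ and $Q_B\le a$. Appendix D derives the remaining claims from these bounds. ∎

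### A. Proof of Theorem 2

Lemma 4 and convexity give $\bar y\ge(2^{\bar x}-1)/24$. By Lemmas 1 and 2, an achievable classical rate satisfies
$$r+\frac{2^r-1}{24}\le1,$$
and an achievable quantum rate satisfies
$$r+\frac{4^r-1}{24}\le1.$$
Both left sides increase with $r$. The first exceeds $1.0004$ at $r=0.961$, and the second exceeds $1.003$ at $r=0.9$. ∎

### B. Interpretation of the converse proof

The quantity $x$ bounds the information about the message that one channel use delivers. The stock of key changes in that use by exactly $a-x-y$. Here $y$ is an additional loss, caused by Bob's side becoming correlated with the discarded outcome.

In the scheme of Section V, key generation has $(x,y)=(0,0)$ and adds $a$ ebits. Message transmission has $(x,y)=(2a,g)$ and removes $a+g$ ebits from the stock. Lemma 3 says that, up to small terms, no input lies below the line through these two points. Therefore no scheme gains appreciably by mixing the phases or by coding across channel uses.

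### C. Lemmas

The proofs are in Appendices A–C.

**Lemma 1 (delivery).** *Every $(n,k,\epsilon)$ scheme satisfies $n\bar x\ge(1-\epsilon)L-1$, where $L=k$ for a classical scheme and $L=2k$ for a quantum scheme.*

**Lemma 2 (key balance).** *A classical scheme satisfies $\bar x+\bar y\le a$. A quantum scheme satisfies $\bar x+\bar y\le a+k/n$.*

**Lemma 3 (price of information).** *For $\eta$ and $\mu$ as in Theorem 1, every state $\rho$ satisfies*
$$x(\rho)+y(\rho)\ge\Big(1+\frac\mu{2a}\Big)\big(x(\rho)-\eta\log e\big).$$

**Lemma 4 (price for qubits).** *If $c=d=2$, every state $\rho$ satisfies $y(\rho)\ge(2^{x(\rho)}-1)/24$.*

## VII. Discussion

### A. Rocket channels

The rocket channel of [4] is the variant of Definition 1 with $c=d$ and $U_j=\mathsf Z^jU$. Here $\mathsf Z$ is the generalized Pauli phase operator and $U$ is a single Haar-random unitary. The scheme of Section V and Lemmas 1 and 2 apply unchanged.

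The proof of Lemma 3 uses the distribution of the unitaries only through inequality (6) in Appendix B. Let $\Pi$ be the map that completely depolarizes the data system. For $j\ne l$, the unitary $U_j^\dagger U_l$ is a Haar conjugate of a traceless unitary. Hence, for $X\ge0$,
$$\mathbb E\big[U_j^\dagger U_lXU_l^\dagger U_j\big]=\frac{d^2\Pi(X)-X}{d^2-1}\le\tfrac43\Pi(X).$$
So (6) holds with an extra factor $\frac43$. This adds $\log\frac43$ to (7) and multiplies the last term of (9) by $\frac43$. Lemma 3 and (2) therefore hold with $\frac43\eta\log e+\log\frac43$ in place of $\eta\log e$. The rocket channel thus has
$$C_B=\tfrac23\log d+O(1),\qquad Q_B=\tfrac12\log d+O(1).$$

### B. Secret messages

Suppose that an eavesdropper holds the environment of the channel and hears the feedback. In the second phase of the classical scheme, the channel inputs are halves of pure maximally entangled pairs. Whatever the message, they are maximally mixed and independent of her earlier observations. The scheme is therefore perfectly secret.

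It follows that the secret-message capacity with public feedback lies between $C^*$ and $C_B$, and is determined by Theorem 1 to the same accuracy. Secret *keys* can be generated at the larger rate $a$. The gap between messages and keys found in [1] thus reappears here, and it persists when secrecy of the message is not required.

### C. What remains open

Our converses are weak converses, and they do not give exact values at fixed dimensions. For $\mathcal R_{2,2}$ we have shown only that $\frac23\le C_B\le0.961$ and $\frac12\le Q_B\le0.9$.

## References

[1] L. Czap, V. M. Prabhakaran, C. Fragouli and S. Diggavi, "Secret communication over broadcast erasure channels with state-feedback," arXiv:1408.1800, 2014.

[2] C. H. Bennett, I. Devetak, P. W. Shor and J. A. Smolin, "Inequalities and separations among assisted capacities of quantum channels," *Phys. Rev. Lett.* 96, 150502, 2006; arXiv:quant-ph/0406086.

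[3] D. Leung, J. Lim and P. Shor, "Capacity of quantum erasure channel assisted by backwards classical communication," *Phys. Rev. Lett.* 103, 240505, 2009.

[4] G. Smith and J. A. Smolin, "Extensive nonadditivity of privacy," *Phys. Rev. Lett.* 103, 120503, 2009.

[5] D. Ding, Y. Quek, P. W. Shor and M. M. Wilde, "Entropy bound for the classical capacity of a quantum channel assisted by classical feedback," arXiv:1902.02490, 2019.

[6] D. Ding, S. Khatri, Y. Quek, P. W. Shor, X. Wang and M. M. Wilde, "Bounding the forward classical capacity of bipartite quantum channels," arXiv:2010.01058, 2020.

[7] M. M. Wilde, "Entanglement-of-formation potentials for feedback-assisted classical communication and randomness distillation," arXiv:2610.04831, 2026.

[8] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, "Mixed-state entanglement and quantum error correction," *Phys. Rev. A* 54, 3824, 1996.

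[9] M. Hayashi, "Quantum wiretap channel with non-uniform random number and its exponent and equivocation rate of leaked information," *IEEE Trans. Inf. Theory* 61, 2015.

[10] L. Gao and C. Rouzé, "Complete entropic inequalities for quantum Markov chains," *Arch. Ration. Mech. Anal.* 245, 2022.

## Appendix A. Proofs of Lemmas 1 and 2

### A. Proof of Lemma 1

We follow $I(R;BT)$, which starts at zero. Alice's operations leave it unchanged, and Bob's cannot increase it. The label of the $i$th use is independent of everything before it, so this use adds
$$
\begin{aligned}
I(R;Y|BTW)&=S(Y|BTW)-S(Y|RBTW)\\
&\le a-S(Y|RBTJ^{i-1}W)=x_i.
\end{aligned}
$$
Here $J^{i-1}$ denotes the earlier hidden outcomes. We used that $Y$ has dimension $d$ and that conditioning does not increase entropy. At the end, therefore, $I(R;BT)\le n\bar x$.

Consider the test that Bob's output equals $R$ or, in the quantum case, the projector onto $\Phi_{2^k}$. The joint state of $R$ and the output passes with probability at least $1-\epsilon$. The product of its marginals passes with probability $2^{-L}$. Data processing for relative entropy gives $I(R;BT)\ge(1-\epsilon)L-1$. ∎

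### B. Proof of Lemma 2

Let $\Psi$ be the entropy of $Z$ given the history. By purity, it is also the entropy of Alice's systems given the history. It starts at $0$ in a classical scheme and at $k$ in a quantum scheme.

Alice's isometries do not change $\Psi$. After a measurement by Bob, Alice's conditional states average to her previous state. By concavity of entropy, such a measurement does not increase $\Psi$.

In a channel use, $Y$ joins $Z$, while $W$ and $J$ join the history. For each earlier history, the change is
$$S(YZ|JW)-S(Z)=S(Y|ZW)-I(J;YZ|W)=a-x-y,$$
where we used that $Z$ is independent of $W$. Sum over the uses and note that $\Psi\ge0$ at the end. ∎

## Appendix B. Proof of Lemma 3

We first fix notation, which Appendix C also uses. Since $x$ and $y$ are continuous, we may assume that $\rho$ is positive definite. Identify $Y$ with $D$, and put
$$\rho_j=\langle b_j|\rho|b_j\rangle,\qquad p_j=\operatorname{tr}\rho_j,\qquad \omega_j=U_j\rho_jU_j^\dagger,\qquad \omega=\sum_j\omega_j.$$
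The operators $\rho_j$, $\omega_j$ and $\omega$ act on $DZ$. Let
$$\Pi(X)=\frac{I_D}{d}\otimes\operatorname{tr}_DX,\qquad \sigma=\frac{I_D}{d}\otimes\rho_Z=\sum_j\Pi(\rho_j)=\Pi(\omega).$$
The state $\sigma$ commutes with all unitaries on $D$. In this notation,
$$x=\mathbb E\,D(\omega\|\sigma),\qquad y=\mathbb E\sum_jD(\omega_j\|p_j\omega). \tag{4}$$

The map $\Pi$ is the uniform average of $d^2$ unitary conjugations, one of which is the identity. Therefore
$$X\le d^2\,\Pi(X)\quad\text{for }X\ge0. \tag{5}$$

Fix the basis, and let $\mathbb E_U$ denote the average over the unitaries. For $l\ne j$, the unitary $U_j^\dagger U_l$ is Haar distributed. Together with (5), this gives
$$\mathbb E_U\big[U_j^\dagger\omega U_j\big]=\rho_j+\sigma-\Pi(\rho_j)\le\tau_j,\qquad \tau_j:=\sigma+(1-d^{-2})\rho_j. \tag{6}$$

Let $P_j$ project onto the positive eigenspace of $\rho_j-\eta\sigma$. Put
$$t_j=\operatorname{tr}\rho_jP_j,\qquad t=\mathbb E\sum_jt_j.$$
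We bound $x$ from above and $y$ from below in terms of $t$.

*Step 1: upper bound on $x$.* Let $H_j=\log\tau_j-\log\sigma$. By (6) and the operator concavity and monotonicity of the logarithm,
$$\mathbb E_U D(\omega\|\sigma)=\sum_j\mathbb E_U\operatorname{tr}\rho_j\big[\log(U_j^\dagger\omega U_j)-\log\sigma\big]\le\sum_j\operatorname{tr}\rho_jH_j.$$
By (5), $\rho_j\le d^2\sigma$. Hence $\sigma\le\tau_j\le d^2\sigma$, and so $0\le H_j\le2aI$. Also,
$$\operatorname{tr}\sigma H_j=-D(\sigma\|\tau_j)\le\log\operatorname{tr}\tau_j\le p_j\log e.$$
Now $\rho_j\le\eta\sigma+(\rho_j-\eta\sigma)_+$, and the positive part has trace at most $t_j$. Thus
$$\operatorname{tr}\rho_jH_j\le\eta p_j\log e+2at_j.$$
Summing over $j$ and averaging over the basis gives
$$x\le\eta\log e+2at. \tag{7}$$

*Step 2: lower bound on $y$.* For a fixed label, $I(J;YZ)$ is the relative entropy between
$$\sum_j|j\rangle\langle j|\otimes\omega_j\qquad\text{and}\qquad\sum_jp_j|j\rangle\langle j|\otimes\omega.$$
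Apply the test $\sum_j|j\rangle\langle j|\otimes U_jP_jU_j^\dagger$. Let $\alpha$ and $\beta$ be its acceptance probabilities on the two states. Then $\alpha=\sum_jt_j$.

The definition of $P_j$ gives $\eta\operatorname{tr}\sigma P_j\le t_j\le p_j$. So by (6),
$$\mathbb E_U\beta\le\sum_jp_j\operatorname{tr}\tau_jP_j\le\frac2\eta\sum_jp_j^2.$$
For a Haar-random basis,
$$\mathbb E\sum_jp_j^2=\frac{1+\operatorname{tr}\rho_C^2}{c+1}\le\frac2c.$$
Consequently,
$$\mathbb E\beta\le\frac4{\eta c}. \tag{8}$$

Data processing and the variational formula for classical relative entropy give
$$I(J;YZ)\ge\mu\alpha-\log\big(1+(2^\mu-1)\beta\big)\ge\mu\alpha-2^\mu\beta\log e.$$
Average over the label, and use (8) and $2^\mu=\eta^2c/4$. This gives
$$y\ge\mu t-\eta\log e. \tag{9}$$
Since $\mu\ge0$, we can substitute the lower bound on $t$ from (7) into (9). Adding $x$ to both sides proves the lemma. ∎

## Appendix C. Proof of Lemma 4

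For $\tau>0$ and Hermitian $X$, define
$$\mathcal D_\tau(X)=\int_0^\infty(\tau+\lambda)^{-1}X(\tau+\lambda)^{-1}\,d\lambda,\qquad \|X\|_\tau^2=\operatorname{tr}X\mathcal D_\tau(X).$$
The map $\mathcal D_\tau$ is the derivative of $\ln$ at $\tau$, and $\|\cdot\|_\tau$ is a Euclidean norm. We use two standard facts (see [10]):
$$\tau\le\kappa\sigma\quad\Longrightarrow\quad\|X\|_\tau^2\ge\kappa^{-1}\|X\|_\sigma^2, \tag{10}$$
and, for positive definite $\xi$ and $\tau$ of equal trace,
$$D(\xi\|\tau)=\log e\int_0^1(1-s)\,\|\xi-\tau\|^2_{(1-s)\tau+s\xi}\,ds. \tag{11}$$
The first follows from $(\tau+\lambda)^{-1}\ge(\kappa\sigma+\lambda)^{-1}$. The second is Taylor's formula along the segment from $\tau$ to $\xi$.

Index the two outcomes by $0$ and $1$. Put
$$\delta_j=\rho_j-\Pi(\rho_j),\qquad \nu=\mathbb E\big(\|\delta_0\|_\sigma^2+\|\delta_1\|_\sigma^2\big).$$
Then $\omega_j=\Pi(\rho_j)+U_j\delta_jU_j^\dagger$. For a fixed basis, the two terms $U_j\delta_jU_j^\dagger$ are independent and have mean zero. Since $\|\cdot\|_\sigma$ is invariant under unitaries on $D$,
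$$\mathbb E\|\omega-\sigma\|_\sigma^2=\nu, \tag{12}$$
$$\mathbb E\|p_1\omega_0-p_0\omega_1\|_\sigma^2\ge\mathbb E\big(p_1^2\|\delta_0\|_\sigma^2+p_0^2\|\delta_1\|_\sigma^2\big). \tag{13}$$

*Step 1: upper bound on $x$.* The operator concave function $\ln$ lies below its tangent at $(1+\nu)\sigma$:
$$\ln\omega\le\ln\sigma+\ln(1+\nu)\,I+\frac{\mathcal D_\sigma(\omega)}{1+\nu}-I.$$
Since $\mathcal D_\sigma(\sigma)=I$, we have $\operatorname{tr}\omega\mathcal D_\sigma(\omega)=1+\|\omega-\sigma\|_\sigma^2$. Take the trace against $\omega$ and average. By (12),
$$x\le\log(1+\nu). \tag{14}$$

*Step 2: lower bound on $y$.* Let $\Delta=p_1\omega_0-p_0\omega_1$, so that $\omega_j-p_j\omega=\pm\Delta$. By (5), $\omega_j\le\omega\le4\sigma$. Hence
$$(1-s)p_j\omega+s\omega_j\le4w_j\sigma,\qquad w_j=(1-s)p_j+s.$$
Since $w_0+w_1=1+s$, we have $1/w_0+1/w_1\ge4/(1+s)$. Combining this with (4), (10) and (11) gives
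$$y\ge\log e\int_0^1\frac{1-s}{1+s}\,ds\;\mathbb E\|\Delta\|_\sigma^2=(2-\log e)\,\mathbb E\|\Delta\|_\sigma^2. \tag{15}$$

*Step 3: averaging over the basis.* The Bloch vector $u=(u_1,u_2,u_3)$ of $b_0$ is uniform on the sphere, and $b_1$ has Bloch vector $-u$. Choose axes so that $\rho_C$ has Bloch vector $(0,0,v)$, with $0\le v\le1$. Then $p_1=(1-vu_3)/2$. Also, $\delta_0$ is affine in $u$:
$$\delta_0=F_0+u_1F_1+u_2F_2+u_3F_3$$
for fixed Hermitian operators $F_l$.

Write $f_l=\|F_l\|_\sigma$. The moments we need are $\mathbb Eu_3^2=\frac13$, $\mathbb Eu_3^4=\frac15$ and $\mathbb Eu_1^2u_3^2=\frac1{15}$, and the odd moments vanish. With the Cauchy–Schwarz inequality, they give
$$
\begin{aligned}
\mathbb E\Big[\big((1-vu_3)^2-\tfrac3{10}\big)\|\delta_0\|_\sigma^2\Big]\ge{}&\Big(\frac7{10}+\frac{v^2}3\Big)f_0^2-\frac{4v}3f_0f_3+\Big(\frac7{30}+\frac{v^2}5\Big)f_3^2\\
&+\Big(\frac7{30}+\frac{v^2}{15}\Big)(f_1^2+f_2^2).
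\end{aligned}
$$
The right side is nonnegative, because for $0\le v\le1$,
$$\Big(\frac7{10}+\frac{v^2}3\Big)\Big(\frac7{30}+\frac{v^2}5\Big)-\frac{4v^2}9=\frac{49-68v^2+20v^4}{300}\ge\frac1{300}.$$
Thus $\mathbb E\,p_1^2\|\delta_0\|_\sigma^2\ge\frac3{40}\mathbb E\|\delta_0\|_\sigma^2$. The same holds with the indices exchanged, by the symmetry $u\mapsto-u$. So (13) gives $\mathbb E\|\Delta\|_\sigma^2\ge\frac3{40}\nu$.

Finally, $\frac3{40}(2-\log e)>0.0417>\frac1{24}$. By (15) and (14),
$$y\ge\frac{\nu}{24}\ge\frac{2^x-1}{24}.\qquad∎$$

## Appendix D. Rate calculation

*Additive gaps.* If $c\ge4$, take $\eta=1$ in (2), so that $\mu=g-2\ge0$. Then
$$C_B-C^*\le\frac{4a^2}{(2a+g-2)(2a+g)}+\log e\le1+\log e<2.5,$$
$$Q_B-Q^*\le\frac{2a^2}{(a+g-2)(a+g)}+\log e\le2+\log e<3.5.$$
If $c<4$, the bounds $C_B\le a$ and $Q_B\le a$ give gaps of at most $g/2<1$ and $g<2$, respectively. This proves (1).

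*Ratios.* For large $g$, take $\eta=g^{-2}$, so that $\mu=g-2-4\log g>0$. Since $a\ge1$, both $C^*$ and $Q^*$ are at least $1/(1+g)$. By (2), both $C_B/C^*$ and $Q_B/Q^*$ are at most
$$\frac g\mu+\frac{(1+g)\log e}{g^2}.$$
This tends to one as $c\to\infty$, uniformly in $d$. If instead $c$ stays bounded and $d\to\infty$, then $C^*$ and $Q^*$ tend to infinity, and (1) gives the same limit. Hence both ratios tend to one as $cd\to\infty$, which completes the proof of Theorem 1. ∎
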